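\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eW}{\mathrm{eW}_1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\obs}{\mathrm{obs}}
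\newcommand{\cont}{\mathrm{cont}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\|#1\|_{\mathrm{av}}}

\title{Multiscale Adversarial Approach to Causal Distribution Learning:\\
Higher-Order Smoothness and Sharp Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal distribution learning asks for the law of the outcome at every treatment--covariate state.
Suppose that each law is the image of $d$-dimensional noise under an $s$-smooth generator.
The minimax rate in extended Wasserstein distance has been known for this model only up to logarithmic factors, for regular target designs, and for smoothness at most one in the state.
We allow any smoothness $\alpha_j>0$ in the $j$th state coordinate.
With $n$ observations and overlap constant $\kappa$, put $N=\kappa n$ and $1/r=2+(d-2)_+/s+\sum_j1/\alpha_j$.
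We prove that
(i) for $d\ne2$ the minimax risk has exact order $N^{-r}$;
(ii) for $d=2$ it has exact order $(\log N/N)^r$ if $\max_j\alpha_j\le s$, and we determine it up to a power of $\log N$ otherwise;
(iii) the upper bounds hold for every target design, and the lower bounds for every nonsingular one.
The generator may fold, cross itself or degenerate, and no outcome density is assumed.
The main tool is a moment-matching entropy bound, which shows that critics of a given scale detect few features of a generator.
\end{abstract}

\section{Introduction}

A treatment can change the spread, the tails or the shape of an outcome without changing its mean.
Such effects are recorded by the family $\{\mu_w^\ast\}$ of interventional outcome laws, indexed by the treatment--covariate state $w$.
Tamano and Imaizumi \cite{TI26} study the estimation of this family when each $\mu_w^\ast$ is the pushforward of uniform noise by a smooth generator.
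Building on the unconditional theory of \cite{TY23,SAL24}, they find the minimax rate up to logarithmic factors under the extended Wasserstein distance.
Park, Moon and Kim \cite{PMK26} have since obtained exact rates for arbitrary covariate distributions in two other models, where the outcome laws are unrestricted or have Besov densities.

Three questions remain.
First, both works assume that $w\mapsto\mu_w^\ast$ is H\"older in $W_1$ with exponent at most one, so their rates do not improve when the generator is smoother in $w$.
Local polynomial smoothing of the laws does not repair this.
If $\mu_w^\ast$ is the point mass at $w$, the generator is linear, yet $\int f\,\dd\mu_w^\ast=f(w)$ is only as smooth as the Lipschitz critic $f$.
Nor can one smooth the generator directly, because it is not identified.
Second, the upper bounds for pushforward laws contain unspecified powers of $\log n$, even with a single state.
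Third, \cite{TI26} requires a target design whose density is bounded above and below.

We address these questions with one estimator.
It splits Lipschitz critics by scale and fits, at each scale, a generator that is locally polynomial in $w$.
The key estimate is that critics of scale $\lambda$ detect essentially $\lambda^{-d}$ features of such a generator, however the critics depend on $w$.
Each scale has its own bandwidth in $w$, which makes the errors summable without a logarithmic loss.
Shift between the designs is handled by selecting a subsample that matches the target.
Table~\ref{tab:comparison} places the result among earlier ones, and Appendix~\ref{app:related} gives further credit.

\begin{table}[t]
\centering\small
\caption{Minimax results for conditional distribution estimation in Wasserstein loss.
The star excludes the case $d=2$, $\max_j\alpha_j>s$, where a logarithmic gap remains.}
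\label{tab:comparison}
\begin{tabular}{llccc}
\toprule
Study & Outcome law & State smoothness & Shifted target design & Exact rate\\
\midrule
\cite{TY25} & smooth density on a manifold & may exceed $1$ & -- & no\\
\cite{TI26} & smooth pushforward & at most $1$ & regular & no\\
\cite{PMK26} & unrestricted or Besov density & at most $1$ & -- & yes\\
This paper & smooth pushforward & any & any & yes$^\ast$\\
\bottomrule
\end{tabular}
\end{table}

The paper makes three contributions.
\begin{itemize}
\item We find the minimax exponent for all orders of smoothness in the state.
For a generator that is jointly $s$-smooth in a $d_W$-dimensional state and in $d\ge3$ noise variables, the exponent improves from $s/(2s+d-2+sd_W)$ to $s/(2s+d-2+d_W)$.
\item We determine the risk up to constants, except when $d=2$ and $\max_j\alpha_j>s$.
This covers the whole model of \cite{TI26}, and the constants do not depend on $\kappa$.
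\item For finitely many states, we determine the risk up to constants for each pair of observational and target designs.
\end{itemize}

\subsection{Basic Notation}

The noise $U$ is uniform on $\T^d=\R^d/\mathbb Z^d$, and $g_\#U$ is the law of $g(U)$.
Fix $s\ge1$ and $K_0>0$.
Let $\cH$ be the set of maps from $\T^d$ to the ball of radius $K_0$ in $\R^p$ whose derivatives up to order $\lfloor s\rfloor$ are bounded by $K_0$ and, for noninteger $s$, whose top derivatives are $(s-\lfloor s\rfloor)$-H\"older with constant $K_0$.
In \cite{TI26}, $d=d_U$ and $s=\beta+1\ge2$.
Members of $\cH$ are uniformly Lipschitz.
For $0<\eta\le1$, the set $\cH$ has an $\eta$-net in the uniform norm of log-cardinality at most $C\eta^{-d/s}$ \cite{KT61}.

Constants $C,c>0$, including those implicit in $\asymp$, depend only on $(s,d,p,K_0)$ and on the parameters $(d_W,\boldsymbol\alpha,L)$ introduced below, unless stated otherwise.
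For $k\ge3$, put
\[
a=\min\Bigl\{\frac{s}{2s+d-2},\frac12\Bigr\},
\qquad
\psi(k)=\begin{cases}k^{-a},&d\ne2,\\ (\log k/k)^{1/2},&d=2.\end{cases}
\]

\section{Problem Setup}

We observe $n$ independent copies of $(W,Y^{\obs})$, where $W=(X,T)\in\cW$ consists of covariates and a treatment.
For $w=(x,t)$, let $\mu_w^\ast$ be the law of the potential outcome $Y(t)$ given $X=x$.
The law $Q_{\obs}$ of $W$ is unknown, and the target design $Q_\rho$ is known.

\begin{assumption}[Identification]\label{ass:id}
Given $W=w$, the outcome $Y^{\obs}$ has law $\mu_w^\ast$.
\end{assumption}

This follows from consistency and ignorability \cite[Lemma~1]{TI26}.
Conversely, any measurable generator $g$ gives a causal model with both properties if we set $Y(t)=g((X,t),U)$ with $U$ independent of $W$.

The target is $P^\ast(\dd w,\dd y)=Q_\rho(\dd w)\mu_w^\ast(\dd y)$.
The loss of $P(\dd w,\dd y)=Q_\rho(\dd w)\mu_w(\dd y)$ is the extended Wasserstein distance \cite{CHSW25},
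\[
\eW(P^\ast,P)=\int W_1(\mu_w^\ast,\mu_w)\,Q_\rho(\dd w).
\]
We write $P_g$ for the law with $\mu_w=g(w,\cdot)_\#U$.

For continuous conditioning, take $\cW=[0,1]^{d_W}$ and fix $L>0$ and $\boldsymbol\alpha\in(0,\infty)^{d_W}$.
We allow $d_W=0$, in which case there is one state.

\begin{assumption}[Overlap]\label{ass:overlap}
$\kappa Q_\rho\le Q_{\obs}$ for some $\kappa\in(0,1]$.
\end{assumption}

\begin{assumption}[Anisotropic regularity]\label{ass:smooth}
There are $g_w^\ast\in\cH$, $w\in\cW$, with $\mu_w^\ast=(g_w^\ast)_\#U$, such that the following holds on every segment $\Sigma\subset\cW$ of length $t$ parallel to the $j$th axis.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\alpha_j\le1$, then $W_1(\mu_w^\ast,\mu_{w'}^\ast)\le Lt^{\alpha_j}$ for $w,w'\in\Sigma$.
\item If $\alpha_j>1$, then $\|g_w^\ast-g_{w'}^\ast\|_\infty\le Lt$ for $w,w'\in\Sigma$.
Moreover, some polynomial $\mathsf p$ of degree less than $\alpha_j$, with coefficients in $L^1(\T^d;\R^p)$, satisfies $\|g_w^\ast-\mathsf p(w_j)\|_{L^1}\le Lt^{\alpha_j}$ for $w\in\Sigma$.
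\end{enumerate}
\end{assumption}

When all $\alpha_j\le1$, this is the outcome model of \cite{TI26}.
By Taylor's theorem, (ii) holds whenever the maps $w_j\mapsto g_w^\ast(u)$ lie in a fixed $\alpha_j$-H\"older ball.
Let $\cM_{\cont}$ be the class defined by Assumptions~\ref{ass:id}--\ref{ass:smooth} for the given $Q_\rho$.
Put $\bar d=\sum_j1/\alpha_j$, $\bar\alpha=\max\{1,\alpha_1,\dots,\alpha_{d_W}\}$, and
\[
N=\kappa n\vee3,\qquad r=(a^{-1}+\bar d)^{-1},\qquad
\eps_N=\begin{cases}N^{-r},&d\ne2,\\(\log N/N)^r,&d=2.\end{cases}
\]

\section{Proposed Method}\label{sec:method}

\subsection{Preparation: Scale Decomposition}

Let $S_\lambda f(y)=\E f(y+\lambda\Xi)$, where $\Xi$ is standard Gaussian in $\R^p$.
A \emph{block} is a pair $B=(\lambda,\Lambda)$ with $0\le\lambda<\Lambda\le1$.
Its critic class and seminorm are
\[
\cF_B=\{S_\lambda f-S_\Lambda f:\Lip(f)\le1\},
\qquad
\|\sigma\|_B=\sup_{F\in\cF_B}\int F\,\dd\sigma ,
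\]
where $S_\Lambda f$ is replaced by the constant $f(0)$ if $\Lambda=1$.
All measures in our construction live on one fixed ball.
Each $F\in\cF_B$ is $2$-Lipschitz and is bounded by $C\Lambda$ on that ball.
A \emph{chain} $\cB$ is the set of blocks $(\lambda_i,\lambda_{i+1})$ of a finite increasing sequence from $0$ to $1$.
For probability measures, these bounds and a telescoping sum give
\begin{equation}\label{eq:chain}
\|\mu-\nu\|_B\le\min\{2W_1(\mu,\nu),C\Lambda\},
\qquad
W_1(\mu,\nu)\le\sum_{B\in\cB}\|\mu-\nu\|_B .
\end{equation}

\subsection{Multiscale Adversarial Estimator}\label{subsec:estimator}

We first build an estimator for one block $B=(\lambda,\Lambda)$.

\paragraph{Local generators.}
Choose a bias level $\delta\in(0,1]$ and put $b=\delta^{1/\bar\alpha}$.
Cut the $j$th axis into $\lceil\delta^{-1/\alpha_j}\rceil$ equal intervals.
This gives at most $2^{d_W}\delta^{-\bar d}$ cells $R$.
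Write $q_R=Q_\rho(R)$ and $Q_R=Q_\rho(\cdot\mid R)$, and ignore cells with $q_R=0$.
In each cell, take a product grid with $\lceil\alpha_j\rceil$ nodes in direction $j$, placed identically after rescaling.
Let $\varphi_1,\dots,\varphi_{l_\ast}$ be its Lagrange basis, and set
\[
\cG_\delta=\bigl\{G\in\cH^{l_\ast}:\|G_l-G_{l'}\|_\infty\le d_WLb\text{ for all }l,l'\bigr\},
\qquad
G(w,u)=\sum_l\varphi_l(w)G_l(u).
\]
Write $\nu_{G,w}=G(w,\cdot)_\#U$.
Choose a finite $\cN\subset\cG_\delta$ that is an $\eta$-net for the pseudometric $\sup_{w\in R}\|\nu_{G,w}-\nu_{G',w}\|_B$, and put $\cE=\log(2|\cN|)$.

Each block is assigned one of two types.
With $m=\lceil2s+2\bar\alpha\rceil$, the type fixes a second net $\cN_0\subset\cG_\delta$, a noise level $v$ and a remainder $\zeta$.
\begin{itemize}[leftmargin=*]
\item \emph{Type I} is always available.
Here $\cN_0=\cN$, $v=\Lambda\sqrt{\cE}$ and $\zeta=0$.
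\item \emph{Type II} requires $d\le2$ and $b\le\lambda$.
Here $\cN_0$ is a minimal $\Lambda^s$-net in the uniform norm, $v=\omega_B+b\sqrt{\cE}$ and $\zeta=\Lambda^s(b/\lambda)^m$.
We set $\omega_B=1$ if $d=1$ and $\omega_B=\sqrt{\log(e\Lambda/\lambda)}$ if $d=2$.
\end{itemize}

\paragraph{Matching the target design.}
Let $\ell_{G,G'}(w)=\|\nu_{G,w}-\nu_{G',w}\|_B$.
For $I\subset\{i:W_i\in R\}$, define $\score(\emptyset)=v$ and otherwise
\[
\score(I)=\max_{G,G'\in\cN}\Bigl|\int\ell_{G,G'}\,\dd Q_R-\frac1{|I|}\sum_{i\in I}\ell_{G,G'}(W_i)\Bigr|+\frac{v}{\sqrt{|I|}} .
\]
Let $I_R$ minimize this score.
The choice uses only the states and involves no density-ratio estimate.

\paragraph{Adversarial fit.}
If $I_R$ is empty, let $\hat G$ be any element of $\cN$.
Otherwise relabel $I_R$ as $\{1,\dots,k\}$.
For vectors $D=(D_i)$ of functions and $\sigma=(\sigma_i)$ of signed measures, put $\langle D,\sigma\rangle=k^{-1}\sum_i\int D_i\,\dd\sigma_i$.
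Let $\nu_G=(\nu_{G,W_i})_i$, and let $\Delta$ be the vector of point masses at the $Y_i^{\obs}$.

In Type I, set $\Pi=0$.
In Type II, let $\Pi$ be the orthogonal projection of $\R^k$ onto the vectors $(\mathsf p(W_i))_i$, where $\mathsf p$ is a polynomial of total degree at most $m\sum_j(\lceil\alpha_j\rceil-1)$.
For $H,H'\in\cN_0$, let $D^{H,H'}$ maximize $\langle D,(\Id-\Pi)(\nu_H-\nu_{H'})\rangle$ over $D\in\cF_B^k$.
Define
\[
\cD=\Pi\cF_B^k\cup\{(\Id-\Pi)D^{H,H'}:H,H'\in\cN_0\},
\qquad
\hat G\in\operatorname*{arg\,min}_{G\in\cN}\ \sup_{D\in\cD}|\langle D,\Delta-\nu_G\rangle| .
\]
The block estimate is $\hat\mu_w^B=\nu_{\hat G,w}$ for $w\in R$.
The class $\cF_B$ is compact on the fixed ball and the other choices are finite, so all selections can be made measurably.

\begin{proposition}[Risk in one block]\label{prop:block}
Under Assumptions~\ref{ass:id} and~\ref{ass:smooth},
\[
\E\Bigl[\int\|\hat\mu_w^B-\mu_w^\ast\|_B\,Q_\rho(\dd w)\Bigm|W_1,\dots,W_n\Bigr]
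\le C\Bigl(\delta+\eta+\zeta+\sum_Rq_R\,\score(I_R)\Bigr).
\]
Under Assumption~\ref{ass:overlap}, $\E\sum_Rq_R\,\score(I_R)\le Cv\,(\kappa n\delta^{\bar d})^{-1/2}$.
\end{proposition}

\paragraph{Aggregation.}
Appendix~\ref{app:upper} specifies a chain $\cB$ and the tuning of its blocks.
For each $w$, let $\bar g(w,\cdot)$ minimize $\sum_{B\in\cB}\|g_\#U-\hat\mu_w^B\|_B$ over a finite $(\eps_N/|\cB|)$-net of $\cH$.
By \eqref{eq:chain} and the triangle inequality,
\begin{equation}\label{eq:aggregate}
\eW(P^\ast,P_{\bar g})\le2\sum_{B\in\cB}\int\|\hat\mu_w^B-\mu_w^\ast\|_B\,Q_\rho(\dd w)+2\eps_N .
\end{equation}

\section{Minimax Optimality: Discrete Conditioning}\label{sec:discrete}

Let $\cW=\{1,\dots,M\}$, with fixed target masses $q_j$ and observational masses $\pi_j$.
Let $\mathcal R_n^{\mathrm{disc}}(q,\pi)$ be the minimax value of $\E\,\eW(P^\ast,\hat P)$ when Assumption~\ref{ass:id} holds and $\mu_j^\ast=(g_j^\ast)_\#U$ with $g_j^\ast\in\cH$.

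\begin{theorem}[Finite-state minimax risk]\label{thm:discrete}
Let $d\le p$. For all $M$, $q$, $\pi$ and $n$,
\[
\mathcal R_n^{\mathrm{disc}}(q,\pi)\asymp\sum_{j=1}^Mq_j\,\psi(n\pi_j\vee3),
\]
with constants that depend only on $(s,d,p,K_0)$.
\end{theorem}

Neither overlap nor a lower bound on the $q_j$ is needed, and $M$ may grow with $n$.
For $M=1$, the theorem settles the logarithmic factor in the $W_1$ rate for the general pushforward model of \cite{SAL24}.

\subsection{Proof Sketch}

For the upper bound, we condition on the state counts and use the estimator with $d_W=0$ in each state.
For the lower bound, we displace the outcome by a wavelet series with random signs, independently across states.
One wavelet level suffices unless $d=2$, where about $\log k$ levels contribute equally at local sample size $k$.
Appendix~\ref{app:discrete} has the details.

\section{Minimax Optimality: Continuous Conditioning}\label{sec:continuous}

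\begin{theorem}[Upper bound]\label{thm:upper}
Let $s\ge1$, $d,p\ge1$ and $\boldsymbol\alpha\in(0,\infty)^{d_W}$, and let $Q_\rho$ be any probability measure on $\cW$.
If $d\ne2$ or $\bar\alpha\le s$, then
\[
\sup_{\cM_{\cont}}\E\,\eW(P^\ast,P_{\bar g})\le C\eps_N .
\]
If $d=2$ and $\bar\alpha>s$, the bound holds with $C(\log N)^c\eps_N$ on the right.
The constants do not depend on $n$, $\kappa$ or $Q_\rho$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d\le p$ and $d_W\ge1$, and suppose that $Q_\rho$ is not singular with respect to Lebesgue measure.
For all $s\ge1$ and $\boldsymbol\alpha\in(0,\infty)^{d_W}$,
\[
\inf_{\hat P}\sup_{\cM_{\cont}}\E\,\eW(P^\ast,\hat P)\ge c\,\eps_N ,
\]
where $c$ may depend on $Q_\rho$ but not on $n$ or $\kappa$.
\end{theorem}

In the setting of \cite{TI26} we have $\bar\alpha=1\le s$.
The logarithmic factor in their upper bound can therefore be removed for $d\ne2$, and its optimal power for $d=2$ is $r$.
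The theorems also cover the usual H\"older class of conditional generators.

\begin{corollary}[Jointly smooth generators]\label{cor:joint}
Let $d$, $p$, $d_W$ and $Q_\rho$ be as in Theorem~\ref{thm:lower}.
Replace Assumption~\ref{ass:smooth} by $\mu_w^\ast=g^\ast(w,\cdot)_\#U$, where $g^\ast$ lies in the $s$-H\"older ball of radius $K_0$ on $[0,1]^{d_W}\times\T^d$.
The minimax risk has exact order
\[
N^{-s/(2s+d_W+d-2)}\quad\text{if }d\ge3,
\qquad
N^{-s/(2s+d_W)}\quad\text{if }d=1 .
\]
For $d=2$, it lies between $cN^{-s/(2s+d_W)}$ and $C(\log N/N)^{s/(2s+d_W)}$.
\end{corollary}

\begin{remark}[Prescribed generator classes]
Let $\cG$ be any countable class of conditional generators, such as one network architecture with rational weights.
Let $\hat g\in\cG$ minimize $\eW(P_g,P_{\bar g})$ to within $\eps_N$.
The triangle inequality gives
$\eW(P^\ast,P_{\hat g})\le\inf_{g\in\cG}\eW(P^\ast,P_g)+2\eW(P^\ast,P_{\bar g})+\eps_N$.
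Thus any class that approximates $P^\ast$ to within $\eps_N$ inherits the rate, with no transfer condition or cell averaging.
This is a different training procedure from the one in \cite{TI26}.
\end{remark}

\begin{remark}[Unknown overlap]
The first bound in Proposition~\ref{prop:block} is observable and does not involve $\kappa$.
We may therefore tune the estimator for each dyadic value of $N$, and keep the value that minimizes $\eps_N$ plus the sum of these bounds over the chain.
This choice depends only on the states, so Theorem~\ref{thm:upper} holds without knowledge of $\kappa$.
\end{remark}

\subsection{Proof Sketch}

On a cell, $\nu_{G,w}$ is a linear image of one law $G_\#U$ on $\R^{pl_\ast}$, and only the linear map depends on $w$.
A critic of scale $\lambda$ is analytic, so it is determined on each latent cube of side $\lambda$ by rapidly decaying Taylor coefficients.
Matching local moments of $G$ therefore controls all such critics, at all $w$, at once.
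The resulting net has log-cardinality $\lambda^{-d}$, up to logarithms of the relative precision, while the critics have size about $\lambda$.
With $k$ local observations the noise is about $\lambda^{1-d/2}k^{-1/2}$.

For $d\ge3$, this noise decreases geometrically above the critical scale $\eps_N^{1/s}$.
We spend part of the gain on smaller cells, so that the biases decrease geometrically too.
For $d\le2$, coarse scales matter as well.
At scales larger than the motion $b$ of the generator across a cell, critic values are nearly polynomial in $w$.
Type II then reduces the noise to a Fourier estimate on the latent torus, which treats many scales together.
When $d=2$, this covers all scales above $\eps_N^{1/s}$ provided $\bar\alpha\le s$.
The lower bound places independent copies of the one-state family in the cells.
The proofs are in Appendices~\ref{app:method} and~\ref{app:continuous}.

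\section{Conclusion}

We determined the minimax exponent of causal distribution learning in the latent pushforward model for every order of smoothness in the state.
The risk is determined up to constants unless $d=2$ and $\bar\alpha>s$.

In that case we did not close the logarithmic gap.
Overlapping parts of the generator's image can then slide past each other by more than the critical scale within a cell, and our Fourier estimate does not apply.
For $d=2$ a logarithmic gap also remains in the smaller class of Corollary~\ref{cor:joint}.
The lower bounds assume $d\le p$.
Finally, the estimator uses the smoothness parameters and searches over large nets, so the results concern statistical limits and not computation.

\begin{thebibliography}{CHSW25}\small
\bibitem[AKT84]{AKT84} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4, 1984.
\bibitem[AST19]{AST19} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields}, 173, 2019.
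\bibitem[BL21]{BL21} S. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. \emph{Ann. Appl. Probab.}, 31, 2021.
\bibitem[Cha22]{Cha22} M. Chae. Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. Preprint, 2022.
\bibitem[CHSW25]{CHSW25} J. Chemseddine, P. Hagemann, G. Steidl and C. Wald. Conditional Wasserstein distances with applications in Bayesian OT flow matching. \emph{J. Mach. Learn. Res.}, 2025.
\bibitem[Dau88]{Dau88} I. Daubechies. Orthonormal bases of compactly supported wavelets. \emph{Comm. Pure Appl. Math.}, 41, 1988.
\bibitem[Div22]{Div22} V. Divol. Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields}, 2022. arXiv:2102.07595.
\bibitem[EG15]{EG15} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. Revised edition, CRC Press, 2015.
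\bibitem[GV01]{GV01} S. Ghosal and A. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.}, 29, 2001.
\bibitem[KT61]{KT61} A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)}, 17, 1961.
\bibitem[MMR09]{MMR09} Y. Mansour, M. Mohri and A. Rostamizadeh. Domain adaptation: learning bounds and algorithms. \emph{COLT}, 2009.
\bibitem[NB22]{NB22} J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.}, 50, 2022.
\bibitem[PMK26]{PMK26} S. Park, K.-S. Moon and H. Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490, 2026.
\bibitem[SAL24]{SAL24} A. St\'ephanovitch, E. Aamari and C. Levrard. Wasserstein generative adversarial networks are minimax optimal distribution estimators. \emph{Ann. Statist.}, 2024. arXiv:2311.18613.
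\bibitem[TI26]{TI26} S. Tamano and M. Imaizumi. Extended Wasserstein-GAN approach to causal distribution learning: density-free estimation and minimax optimality. arXiv:2605.10206, 2026.
\bibitem[TY23]{TY23} R. Tang and Y. Yang. Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \emph{Ann. Statist.}, 51, 2023.
\bibitem[TY25]{TY25} R. Tang and Y. Yang. Minimax optimal rates for regression on manifolds and distributions. arXiv:2506.07504, 2025.
\bibitem[Yat85]{Yat85} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13, 1985.
\end{thebibliography}

\appendix

\section{Detailed Related Work}\label{app:related}

\paragraph{Conditional distribution estimation.}
The causal formulation, the loss and the model for $\alpha_j\le1$ are those of \cite{TI26}.
Our lower bound follows their plan of localizing transport perturbations in anisotropic boxes.
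Park, Moon and Kim \cite{PMK26} sum cell errors with their probability weights to avoid design assumptions, as we do.
Pushforward laws can be singular, so they need not lie in the Besov classes of \cite{PMK26}, and the rate for the unrestricted class there depends on $p$ and not on $s$.
Tang and Yang \cite{TY25} allow higher smoothness in the covariate and obtain rates up to logarithms by combining adversarial learning with least squares.
They assume a smooth density on a submanifold of positive reach, which excludes the folds, crossings and atoms allowed here.

\paragraph{Minimum-distance estimation.}
Testing with critics attached to pairs of net elements goes back to \cite{Yat85} and is used for pushforward laws in \cite{Cha22,SAL24}.
Moment matching as a way to bound entropy comes from the theory of Gaussian mixtures \cite{GV01}.
Lemma~\ref{lem:entropy} applies it on latent cubes, relative to a coarse approximation of the generator.
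Our subsample selection is a form of discrepancy minimization \cite{MMR09}.

\paragraph{The critical dimension.}
The factor $\sqrt{\log n}$ in dimension two originates in \cite{AKT84}, and Lemma~\ref{lem:fourier} adapts the Fourier proof of \cite{BL21}.
For smooth densities, \cite{NB22,Div22} left a logarithmic gap, which \cite{PMK26} closed by perturbing many resolutions at once.
We claim no priority for that phenomenon.
Lemma~\ref{lem:family} proves the version we need, for displacements of a generator.
It uses Lipschitz truncation, as \cite{AST19} does for random matching.

\section{Proofs of Section~\ref{sec:method}}\label{app:method}

\subsection{Approximation and Entropy}

The $\varphi_l$ are uniformly bounded on the cell and sum to one.
Hence, for $G\in\cG_\delta$ and $w,w'\in R$, the map $G(w,\cdot)$ is bounded and Lipschitz with constant $C$, and
\begin{equation}\label{eq:motion}
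\|G(w,\cdot)-G(w',\cdot)\|_\infty\le Cb .
\end{equation}
We write $\|G\|_\infty=\max_l\|G_l\|_\infty$.
In this norm $\cG_\delta$ has $\eta$-nets of log-cardinality at most $C\eta^{-d/s}$, and these are $C\eta$-nets for every block.

Suppose $\lambda>0$ and $F\in\cF_B$.
The Gaussian kernel satisfies $|e^{-z\cdot z/2\lambda^2}|=e^{-\|\operatorname{Re}z\|^2/2\lambda^2}e^{\|\operatorname{Im}z\|^2/2\lambda^2}$ for $z\in\mathbb C^p$.
So $F$ extends to an entire function with $\|\nabla F(z)\|\le2e^{\|\operatorname{Im}z\|^2/2\lambda^2}$.
Cauchy's estimates give $\|\nabla^{m+1}F\|_\infty\le C\lambda^{-m}$ on $\R^p$.
For $y\in\R^p$ and a matrix $\mathsf A$ of bounded size and norm, Cauchy's estimates on the polydisc of radius two also give
\begin{equation}\label{eq:taylor}
F(y+\lambda\mathsf At)=F(y)+\sum_{\gamma\ne0}F_\gamma t^\gamma,
\qquad|F_\gamma|\le C\lambda2^{-|\gamma|}.
\end{equation}

\begin{lemma}[Local approximation]\label{lem:approx}
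For each cell $R$ there is $G^\ast\in\cG_\delta$ with $W_1(\mu_w^\ast,\nu_{G^\ast,w})\le C\delta$ for all $w\in R$.
\end{lemma}

\begin{proof}
Let $G_l^\ast$ be $g_w^\ast$ at the $l$th node.
Nodes differ only in coordinates with $\alpha_j>1$, and by at most $b$ in each, so $G^\ast\in\cG_\delta$.

Given $w\in R$, move each coordinate with $\alpha_j\le1$ to its single node.
This leaves $G^\ast(w,\cdot)$ unchanged and moves $\mu_w^\ast$ by at most $d_WL\delta$.
Number the other coordinates $1,\dots,j_0$, and let $\mathcal I_j$ be Lagrange interpolation in coordinate $j$.
Each $\mathcal I_j$ is bounded for the norm $\sup_w\|\cdot\|_{L^1}$ and fixes polynomials of degree less than $\alpha_j$.
Thus $(\Id-\mathcal I_j)g^\ast$ has norm at most $C\delta$.
The identity $\Id-\mathcal I_1\cdots\mathcal I_{j_0}=\sum_j\mathcal I_1\cdots\mathcal I_{j-1}(\Id-\mathcal I_j)$ gives $\|g_w^\ast-G^\ast(w,\cdot)\|_{L^1}\le C\delta$.
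This $L^1$ distance bounds $W_1$.
\end{proof}

\begin{lemma}[Entropy at one scale]\label{lem:entropy}
Let $\lambda>0$, $0<\tau\le1/2$ and $P=pl_\ast$.
The net $\cN$ can be chosen with
\[
\eta\le C\tau\lambda^s,\qquad\cE\le C\lambda^{-d}\log^{P+1}(1/\tau).
\]
\end{lemma}

\begin{proof}
Regard $G$ as a map from $\T^d$ to $\R^P$.
Partition $\cG_\delta$ into at most $\exp(C\lambda^{-d})$ sets of uniform diameter at most $\lambda^s$.
Fix one such set and a member $\tilde G$ of it.
Cut $\T^d$ into $\lceil1/\lambda\rceil^d$ equal cubes $K$ with centers $u_K$.
Since $s\ge1$, there is a constant $C_1\ge1$ such that
\[
t_G(u)=\frac{G(u)-\tilde G(u_K)}{C_1\lambda}\in[-1,1]^P
\qquad(u\in K)
\]
for every $G$ in the set.
Let $m_{K,\gamma}(G)$ be the average of $t_G^\gamma$ over $K$.
Any two members of the set satisfy
\begin{equation}\label{eq:moments}
|m_{K,\gamma}(G)-m_{K,\gamma}(G')|\le|\gamma|\lambda^{s-1}.
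\end{equation}

Put $k_0=\lceil2\log_2(1/\tau)\rceil$.
Subdivide the set into classes within which all moments with $|\gamma|\le k_0$ agree to within $\tau\lambda^{s-1}$.
There are at most $C\lambda^{-d}(k_0+1)^P$ such moments.
By \eqref{eq:moments}, each needs at most $k_0/\tau+1$ intervals.
Choosing one member from every class gives the bound on $\cE$.

Let $G,G'$ be in the same class, and fix $w\in R$ and $F\in\cF_B$.
On $K$ we have $G(w,u)=\tilde G(w,u_K)+\lambda\mathsf A_wt_G(u)$ with $\|\mathsf A_w\|\le C$, and likewise for $G'$.
By \eqref{eq:taylor} and \eqref{eq:moments}, the averages over $K$ of $F(G(w,\cdot))$ and $F(G'(w,\cdot))$ differ by at most
\[
C\lambda\cdot\lambda^{s-1}\Bigl(\tau\sum_{|\gamma|\le k_0}2^{-|\gamma|}+\sum_{|\gamma|>k_0}|\gamma|2^{-|\gamma|}\Bigr)\le C\lambda^s(\tau+2^{-k_0/2})\le C\tau\lambda^s .
\]
Average over $K$, and take the supremum over $F$ and $w$.
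\end{proof}

\subsection{Two Estimates for Type II}

In this subsection $d\le2$ and $b\le\lambda$.

\begin{lemma}[Polynomial dependence on the state]\label{lem:poly}
Let $G,H\in\cG_\delta$ with $\|G-H\|_\infty\le\Lambda^s$, and let $F\in\cF_B$.
On $R$, the function $w\mapsto\int F\,\dd(\nu_{G,w}-\nu_{H,w})$ is within $C\zeta$ of a polynomial of total degree at most $m\sum_j(\lceil\alpha_j\rceil-1)$.
\end{lemma}

\begin{proof}
Put $H^t=H+t(G-H)$.
The function equals
\[
\int_{\T^d}\int_0^1\nabla F(H^t(w,u))\cdot(G-H)(w,u)\,\dd t\,\dd u .
\]
Fix $w_0\in R$, and replace $\nabla F$ by its Taylor polynomial of degree $m-1$ at $H^t(w_0,u)$.
The result is a polynomial in $w$ of the stated degree.
By \eqref{eq:motion} and the bound on $\nabla^{m+1}F$, the error is at most $C(b/\lambda)^m\Lambda^s$.
\end{proof}

\begin{lemma}[Weighted noise]\label{lem:fourier}
Let $G\in\cG_\delta$, $w^1,\dots,w^k\in R$ and $x\in\R^k$.
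Let $\Delta_i^0$ be the point mass at $G(w^i,U_i)$, where the $U_i$ are independent and uniform.
Then
\[
\E\Bigl\|\sum_ix_i(\Delta_i^0-\nu_{G,w^i})\Bigr\|_B\le C\omega_B\|x\| .
\]
\end{lemma}

\begin{proof}
Let $M_0=\lceil1/\lambda\rceil$.
Cut $\T^d$ into equal cubes indexed by $K\in(\mathbb Z/M_0\mathbb Z)^d$, with centers $u_K$.
Put $y_K=G(w^1,u_K)$, and let $K_i$ be the cube containing $U_i$.
By \eqref{eq:motion} and $b\le\lambda$, we can write $G(w^i,U_i)=y_{K_i}+C_1\lambda t_i$ with $t_i\in[-1,1]^p$.
Define
\[
\xi_{K,\gamma}=\sum_ix_i\bigl(\mathbf 1\{K_i=K\}t_i^\gamma-\E[\mathbf 1\{K_i=K\}t_i^\gamma]\bigr),
\qquad\text{so that}\qquad
\E\xi_{K,\gamma}^2\le\|x\|^2M_0^{-d}.
\]
By \eqref{eq:taylor}, the integral of $F\in\cF_B$ against the measure in the lemma is at most
\[
\Bigl|\sum_KF(y_K)\xi_{K,0}\Bigr|+C\lambda\sum_K\sum_{\gamma\ne0}2^{-|\gamma|}|\xi_{K,\gamma}| .
\]
The second term does not depend on $F$, and its mean is at most $C\lambda M_0^{d/2}\|x\|\le C\|x\|$.

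For the first term, expand $F(y_K)=\sum_z\hat F(z)e^{2\pi\mathrm iz\cdot K/M_0}$ over integer vectors $z\in(-M_0/2,M_0/2]^d$.
The values $F(y_K)$ are bounded by $C\Lambda$, and those of adjacent cubes differ by at most $C/M_0$.
Parseval's identity and $|e^{2\pi\mathrm iz_j/M_0}-1|\ge4|z_j|/M_0$ give
\[
\sum_z(\Lambda^{-2}+\|z\|^2)|\hat F(z)|^2\le C .
\]
Each $\sum_Ke^{2\pi\mathrm iz\cdot K/M_0}\xi_{K,0}$ is a sum of independent centered variables and has second moment at most $\|x\|^2$.
By Cauchy--Schwarz, the expected supremum of the first term is at most
$C\|x\|\bigl(\sum_z(\Lambda^{-2}+\|z\|^2)^{-1}\bigr)^{1/2}$.
The last sum is at most $C$ for $d=1$ and at most $C\log(e\Lambda/\lambda)$ for $d=2$.
\end{proof}

\subsection{Risk in One Block}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Condition on the states and fix a cell $R$.
The selected outcomes are then independent with laws $\mu^\ast=(\mu_{W_i}^\ast)_i$.
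If $I_R$ is empty, the error is at most $C\Lambda\le C\,\score(I_R)$.
Suppose that $|I_R|=k\ge1$, and write
\[
\avg{\sigma}=\frac1k\sum_i\|\sigma_i\|_B=\sup_{D\in\cF_B^k}\langle D,\sigma\rangle,
\qquad
\|\sigma\|_{\cD}=\sup_{D\in\cD}|\langle D,\sigma\rangle| .
\]
The matrix $\Pi$ is symmetric, and $\sum_{i,i'}\Pi_{ii'}^2=\operatorname{rank}\Pi\le C$.
Put $\rho_i=1+\sum_{i'}|\Pi_{ii'}|$.
By Cauchy--Schwarz, $\sum_i\rho_i^2\le Ck$ and $\sum_i\rho_i\le Ck$.
Consequently
\begin{equation}\label{eq:stable}
\avg{\Pi\sigma}+\|\sigma\|_{\cD}\le C\max_i\|\sigma_i\|_B .
\end{equation}

\emph{Step 1: the critics recover the seminorm.}
We claim that, for $G,G'\in\cN$,
\begin{equation}\label{eq:norming}
\avg{\nu_G-\nu_{G'}}\le2\|\nu_G-\nu_{G'}\|_{\cD}+C\zeta .
\end{equation}
In Type I this follows by using the critic $D^{G,G'}$.
In Type II, choose $H,H'\in\cN_0$ within $\Lambda^s$ of $G,G'$, and put $\sigma=\nu_G-\nu_{G'}$ and $\sigma_0=\nu_H-\nu_{H'}$.
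The matrix $\Id-\Pi$ annihilates the polynomials of Lemma~\ref{lem:poly}.
So the $i$th entry of $(\Id-\Pi)(\sigma-\sigma_0)$ has seminorm at most $C\zeta\rho_i$, and $\avg{(\Id-\Pi)(\sigma-\sigma_0)}\le C\zeta$.
It follows that
\[
\avg{(\Id-\Pi)\sigma}\le\langle D^{H,H'},(\Id-\Pi)\sigma_0\rangle+C\zeta
\le\langle(\Id-\Pi)D^{H,H'},\sigma\rangle+C\zeta\le\|\sigma\|_{\cD}+C\zeta .
\]
Since also $\avg{\Pi\sigma}\le\|\sigma\|_{\cD}$, the claim follows.

\emph{Step 2: the noise.}
We show that
\begin{equation}\label{eq:noise}
\E\|\Delta-\mu^\ast\|_{\cD}\le C(\delta+v/\sqrt k).
\end{equation}
The $i$th entry of a critic $(\Id-\Pi)D^{H,H'}$ is bounded by $C\Lambda\rho_i$.
By Hoeffding's maximal inequality, these critics contribute at most $C\Lambda\sqrt{\log(2|\cN_0|)/k}$.
In Type I this is $Cv/\sqrt k$, and the remaining critics are zero.
In Type II it is at most $C\Lambda^{1-d/2}/\sqrt k\le Cv/\sqrt k$.

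It remains to bound $\E\avg{\Pi(\Delta-\mu^\ast)}$ in Type II.
Take $G^\ast$ from Lemma~\ref{lem:approx}.
On an enlarged probability space, couple each $Y_i^{\obs}$ with a uniform $U_i$, independently over $i$, so that $\E\|Y_i^{\obs}-G^\ast(W_i,U_i)\|\le C\delta$.
Let $\Delta_i^0$ be the point mass at $G^\ast(W_i,U_i)$.
Replacing $\Delta-\mu^\ast$ by $\Delta^0-\nu_{G^\ast}$ costs at most $C\delta k^{-1}\sum_i\rho_i\le C\delta$ in expectation.
Lemma~\ref{lem:fourier}, applied to each row $\Pi_{i\cdot}$, gives
\[
\E\avg{\Pi(\Delta^0-\nu_{G^\ast})}\le C\omega_B\,\frac1k\sum_i\|\Pi_{i\cdot}\|\le C\omega_B/\sqrt k .
\]
This proves \eqref{eq:noise}.

\emph{Step 3: the risk under the target design.}
Choose $\bar G\in\cN$ within $\eta$ of $G^\ast$, so that $\|\nu_{\bar G,w}-\mu_w^\ast\|_B\le C(\delta+\eta)$ on $R$.
The definition of $\hat G$, \eqref{eq:norming} and \eqref{eq:stable} give
\[
\avg{\nu_{\hat G}-\nu_{\bar G}}\le4\|\Delta-\nu_{\bar G}\|_{\cD}+C\zeta
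\le4\|\Delta-\mu^\ast\|_{\cD}+C(\delta+\eta+\zeta).
\]
The left side is the average of $\ell_{\hat G,\bar G}$ over the selected states.
It therefore differs from $\int\ell_{\hat G,\bar G}\,\dd Q_R$ by at most $\score(I_R)$.
Using \eqref{eq:noise} and $v/\sqrt k\le\score(I_R)$, we obtain
\[
\E\int\|\nu_{\hat G,w}-\mu_w^\ast\|_B\,Q_R(\dd w)\le C\bigl(\delta+\eta+\zeta+\score(I_R)\bigr).
\]
Multiplying by $q_R$ and summing proves the first assertion.

\emph{Step 4: the score.}
Now remove the conditioning.
For the analysis only, mark observation $i$ independently with probability $\kappa(\dd Q_\rho/\dd Q_{\obs})(W_i)\le1$.
Let $I^\ast$ be the set of marked indices with $W_i\in R$.
Its size is binomial with parameters $n$ and $\kappa q_R$, and given $I^\ast$ its states are independent with law $Q_R$.

By \eqref{eq:chain} and \eqref{eq:motion}, each $\ell_{G,G'}$ has oscillation at most $C\min\{b,\Lambda\}$ on $R$.
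In both types, $\min\{b,\Lambda\}\sqrt{\cE}\le v$.
Hoeffding's maximal inequality thus gives $\E[\score(I^\ast)\mid I^\ast]\le Cv(|I^\ast|+1)^{-1/2}$.
Since $\score(I_R)\le\score(I^\ast)$ and $\E(|I^\ast|+1)^{-1}\le(\kappa nq_R)^{-1}$, we have $\E\,\score(I_R)\le Cv(\kappa nq_R)^{-1/2}$.
Finally, $\sum_R\sqrt{q_R}\le C\delta^{-\bar d/2}$ by Cauchy--Schwarz.
\end{proof}

\section{Proofs of Section~\ref{sec:discrete}}\label{app:discrete}

\subsection{One-State Lower-Bound Family}

Assume $d\le p$ and let $\Omega=[0,1]^d$.
Fix a smooth $1$-periodic function $\phi$ such that, in each period, $\phi^{-1}([0,1])$ consists of two intervals that $\phi$ maps affinely onto $[0,1]$.
Put $Z(u)=(\phi(u_1),\dots,\phi(u_d))$.
Then $Z(U)$ has a constant density $c_0>0$ on $\Omega$.
For a function $V$ supported in the interior of $\Omega$, define
\[
\Gamma_V(z)=z+V(z)\mathbf e_1,\qquad g_V=c_1\Gamma_V\circ Z,\qquad\mu_V=(g_V)_\#U ,
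\]
where $\mathbf e_1$ is the first coordinate vector and $\R^d$ is embedded in $\R^p$.
Fix $c_1>0$ so small that $2g_V\in\cH$ whenever $\|V\|_{C^s}\le1$.
We write $H^2$ for the squared Hellinger distance.

\begin{lemma}[One-state family]\label{lem:family}
For every sufficiently small $c_\ast>0$ and every $k\ge3$, there are functions $V_\theta$, indexed by sign vectors $\theta=(\theta_\iota)$, with the following properties.
The constants do not depend on $c_\ast$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\|V_\theta\|_{C^s}\le Cc_\ast$, $\|V_\theta\|_{L^1}\le Cc_\ast\psi(k)$ and $\|V_\theta\|_\infty\le Cc_\ast\psi(k)\sqrt{\log k}$.
\item If $\theta,\theta'$ differ in one sign and $t\in[0,1]$, then $H^2(\mu_{tV_\theta},\mu_{tV_{\theta'}})\le Cc_\ast^2/k$.
\item If $\theta,\theta'$ are random, $\theta$ is uniform, and $\Prob(\theta_\iota\ne\theta_\iota')\ge1/4$ for every $\iota$, then $\E W_1(\mu_{V_\theta},\mu_{V_{\theta'}})\ge c\,c_\ast\psi(k)$.
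\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf h$ be a compactly supported orthonormal wavelet on $\R$ with $\lceil s\rceil+1$ continuous derivatives \cite{Dau88}.
For $\iota=(l,j)\in\mathbb N\times\mathbb Z^d$, put $\mathsf h_\iota(z)=\prod_i\mathsf h(2^lz_i-j_i)$.
These functions are orthogonal, $\|\mathsf h_\iota\|_2^2=2^{-ld}$, and their supporting cubes have bounded overlap at each level $l$.
Keep only those whose cubes lie in the interior of $\Omega$.
For $l$ at least some fixed $l_0$, there are $\asymp2^{ld}$ of them.
Choose the levels and an amplitude $A$ as follows:
\[
\begin{array}{lll}
d=1:&l=l_0,&A=c_\ast k^{-1/2};\\
d=2:&l_0\le l\le l_0+(\log_2k)/(2s+4),&A=c_\ast k^{-1/2};\\
d\ge3:&l=l_0+\lceil(\log_2k)/(2s+d-2)\rceil,\quad&A=c_\ast2^{-ls}.
\end{array}
\]
Let $J$ be the number of levels, and set $V_\theta=A\sum_\iota\theta_\iota\mathsf h_\iota$.
For every level $l$ in use,
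\begin{equation}\label{eq:family}
A\sqrt J\asymp c_\ast\psi(k),\qquad A^22^{l(2-d)}\le Cc_\ast^2/k,\qquad
\|V_\theta\|_{C^s}\le Cc_\ast,\qquad\|\partial_1^2V_\theta\|_\infty\le C2^l .
\end{equation}
For $d=2$, the last two bounds hold because $A2^{l(s+2)}\le Cc_\ast$ at the finest level.
Also $\|V_\theta\|_2\le CA\sqrt J$ and $\|V_\theta\|_\infty\le CAJ$.
This proves (i).
We take $c_\ast$ small enough that $\|\partial_1V_\theta\|_\infty\le1/2$.
Then $\Gamma_{tV_\theta}$ is a diffeomorphism of $\Omega$ that is increasing along lines parallel to $\mathbf e_1$.

For (ii), put $V=tV_\theta$ and $V'=tV_{\theta'}$, and let the differing sign be at level $l$.
On $\Omega$, the variable $\Gamma_V(Z(U))$ has density $c_0/(1+\partial_1V\circ\Gamma_V^{-1})\ge2c_0/3$.
The maps $\Gamma_V$ and $\Gamma_{V'}$ agree outside one cube.
So the two laws agree outside their common image of that cube, which has volume at most $C2^{-ld}$.
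We have $\|\Gamma_V^{-1}-\Gamma_{V'}^{-1}\|_\infty\le CA$ and $\|\partial_1(V-V')\|_\infty\le CA2^l$.
By the last bound in \eqref{eq:family}, the densities differ by at most $CA2^l$.
Hence $H^2\le CA^22^{l(2-d)}\le Cc_\ast^2/k$.

For (iii), let $\Psi_\iota$ be the primitive of $\mathsf h_\iota$ in $z_1$.
Since $\int\mathsf h=0$, it is supported in the same cube, and $\|\nabla\Psi_\iota\|_\infty\le C$.
Put $\Phi=J^{-1/2}\sum_\iota\theta_\iota\Psi_\iota$.
Each point lies in at most $CJ$ cubes, so Khintchine's inequality gives $\E\|\nabla\Phi\|_4^4\le C$.
By orthogonality,
\begin{equation}\label{eq:signal}
\E\int\partial_1\Phi\,(V_\theta-V_{\theta'})
=2AJ^{-1/2}\sum_\iota\Prob(\theta_\iota\ne\theta_\iota')\|\mathsf h_\iota\|_2^2\ge cA\sqrt J .
\end{equation}

We use the Lipschitz truncation theorem \cite[Section~6.6]{EG15}:
for $\Phi\in W^{1,4}(\R^d)$ and $K>0$, there is a $C_dK$-Lipschitz function $f$ such that the set $\{f\ne\Phi\}$ has volume at most $C_dK^{-4}\|\nabla\Phi\|_4^4$.
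The gradients agree almost everywhere off this set, so H\"older's inequality gives $\|\nabla(f-\Phi)\|_2\le CK^{-1}\|\nabla\Phi\|_4^2$.
Replacing $\Phi$ by $f$ in \eqref{eq:signal} therefore costs at most $CK^{-1}A\sqrt J$.

For $V\in\{V_\theta,V_{\theta'}\}$, change variables and integrate by parts along lines parallel to $\mathbf e_1$ to get
\[
\int_\Omega(f\circ\Gamma_V-f)=\int_\Omega\partial_1f\cdot(V\circ\Gamma_V^{-1}).
\]
Moreover, $|V\circ\Gamma_V^{-1}-V|\le\|\partial_1V\|_\infty|V\circ\Gamma_V^{-1}|$ pointwise.
Thus $\|V\circ\Gamma_V^{-1}-V\|_{L^1}\le2\|\partial_1V\|_\infty\|V\|_{L^1}\le Cc_\ast A\sqrt J$.
Using the rescaled $f$ as a critic, we conclude that
\[
\E W_1(\mu_{V_\theta},\mu_{V_{\theta'}})\ge\frac{c_0c_1}{C_dK}\bigl(c-CK^{-1}-CKc_\ast\bigr)A\sqrt J .
\]
Fix $K$ large, and then take $c_\ast$ small.
\end{proof}

\begin{lemma}[Reduction to a random pair]\label{lem:pair}
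Consider models with targets $P_\theta^\ast$, indexed by sign vectors.
Suppose that changing one sign changes the law of the sample by at most $1/2$ in total variation.
Then there is a random pair $(\theta,\theta')$ as in Lemma~\ref{lem:family}(iii) such that every estimator has maximal risk at least $\frac12\E\,\eW(P_\theta^\ast,P_{\theta'}^\ast)$.
\end{lemma}

\begin{proof}
Draw $\theta$ uniformly, then the sample, and then $\theta'$ from the posterior given the sample.
For any estimator $\hat P$, the pairs $(\theta,\hat P)$ and $(\theta',\hat P)$ have the same law.
The triangle inequality gives the risk bound.
Given the other signs of $\theta$, the sign $\theta_\iota'$ is a randomized test between two neighboring models.
It errs with probability at least $(1-1/2)/2$.
\end{proof}

\subsection{Finite-State Minimax Risk}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $k_j=n\pi_j\vee3$, and let $n_j$ be the number of observations in state $j$.
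Conditional on the counts, apply Theorem~\ref{thm:upper} with $d_W=0$ in each state.
Its proof does not use this appendix.
The risk in state $j$ is at most $C\psi(n_j\vee3)$.
Since $\psi$ is decreasing and $\Prob(n_j<n\pi_j/2)\le e^{-n\pi_j/8}$, its mean is at most $C\psi(k_j)$.

For the lower bound, give state $j$ the law $\mu_{V_{\theta^j}}$ from Lemma~\ref{lem:family} with $k=k_j$.
If one sign of $\theta^j$ changes, the squared Hellinger distance between the sample laws is at most $n\pi_jCc_\ast^2/k_j$.
For small $c_\ast$ this is at most $1/4$, so the total variation distance is at most $1/2$.
Lemma~\ref{lem:pair} and Lemma~\ref{lem:family}(iii) bound the risk below by $c\sum_jq_j\psi(k_j)$.
\end{proof}

\section{Proofs of Section~\ref{sec:continuous}}\label{app:continuous}

\subsection{Upper Bound}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The loss is at most $2K_0$, so we may assume that $N=\kappa n$ exceeds a large constant.
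By \eqref{eq:aggregate} and Proposition~\ref{prop:block}, it suffices to bound the sum over the chain of the costs
\[
\delta+\eta+\zeta+v\,(N\delta^{\bar d})^{-1/2}.
\]
Write $\eps=\eps_N$, $h=\eps^{1/s}$ and $c_2=(pl_\ast+1)/2$.
Each chain is cut off at $1$.

\emph{Case $d\ge3$.}
Here $1/r=2+(d-2)/s+\bar d$, which means that $h^{1-d/2}(N\eps^{\bar d})^{-1/2}=\eps$.
Use the blocks $(0,h)$ and $(2^ih,2^{i+1}h)$ for $i\ge0$, all of Type I.
For $(0,h)$, take $\delta=\eps$ and a uniform $\eps$-net.
Then $\cE\le Ch^{-d}$ and $v\le Ch^{1-d/2}$, so the cost is at most $C\eps$.

For block $i$, put $\vartheta=1/(1+\bar d)$ and $\delta=2^{-\vartheta i}\eps$, and use Lemma~\ref{lem:entropy} with $\tau=2^{-(s+1)(i+1)}$.
Then $\eta\le C2^{-i}\eps$ and $v\le C(2^ih)^{1-d/2}(i+1)^{c_2}$.
The cost is at most
\[
C\eps\bigl(2^{-\vartheta i}+2^{-i}+(i+1)^{c_2}2^{-i(d-2-\vartheta\bar d)/2}\bigr).
\]
Since $\vartheta\bar d<1\le d-2$, the sum over $i$ is at most $C\eps$.

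\emph{Case $d=1$.}
Here $(N\eps^{\bar d})^{-1/2}=\eps$.
Put $\lambda_\ast=\eps^{1/(2\bar\alpha)}$.
Give the block $(\lambda_\ast,1)$ Type II with $\delta=\eps$, so that $b=\lambda_\ast^2$ and $\zeta=\lambda_\ast^m\le\eps$.
Lemma~\ref{lem:entropy} with $\tau=\eps$ gives $\eta\le C\eps$ and $b\sqrt{\cE}\le C\lambda_\ast^{3/2}(\log N)^{c_2}\le C$.
So $v\le C$, and the cost is at most $C\eps$.

Below $\lambda_\ast$, use blocks $(\lambda,2\lambda)$ of Type I until $\lambda\le\eps$.
There are at most $C\log N$ of them.
In each, take $\delta=\tau=\eps/\log N$ in Lemma~\ref{lem:entropy}.
Then $v\le C\lambda_\ast^{1/2}(\log N)^{c_2}$.
Since $\lambda_\ast$ is a negative power of $N$, each cost is at most $C\eps/\log N$.
The last block is $(0,\lambda)$ with $\lambda\le\eps$, and there any estimate has error at most $C\eps$ by \eqref{eq:chain}.

\emph{Case $d=2$, $\bar\alpha\le s$.}
Here $r=1/(2+\bar d)$.
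Put $\lambda_i=2^{2^i}h$ for $i\ge0$.
Give $(0,\lambda_0)$ Type I, with $\delta=\eps$ and a uniform $\eps$-net.
Then $v\le C$, and the cost is at most $C\eps$.

Give $(\lambda_i,\lambda_{i+1})$ Type II, with $\delta=\delta_i=(2^i/N)^r$ and a uniform $\delta_i$-net.
This block occurs only if $\lambda_i<1$, which implies $2^i<\log_2(1/h)\le\log N$.
Hence $\delta_i\le\eps$ and $b\le\delta_i^{1/s}\le h\le\lambda_i$, so Type II is available.
Also $b\sqrt{\cE}\le C$ and $\omega_B\le C2^{i/2}$.
Therefore
\[
v\,(N\delta_i^{\bar d})^{-1/2}\le C\delta_i,
\qquad
\zeta\le h^s2^{(2s-m)2^i}\le2^{-2^i}\eps .
\]
The $\delta_i$ increase geometrically and are at most $\eps$, so the total cost is at most $C\eps$.

\emph{Case $d=2$, $\bar\alpha>s$.}
Use the construction for $d\ge3$ with $\vartheta=0$.
There are at most $C\log N$ blocks, and each costs at most $C(\log N)^{c_2}\eps$.
\end{proof}

\subsection{Lower Bound}

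\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof, constants may depend on $Q_\rho$, and $|\cdot|$ denotes volume.
Since $Q_\rho$ is not singular, it dominates a positive multiple of Lebesgue measure on some set $E$ with $|E|>0$.

Write $\eps=\eps_N$, and use the cells of Section~\ref{subsec:estimator} with $\delta=\eps$.
They have a common volume $|R|\asymp\eps^{\bar d}$.
Call a cell \emph{light} if $q_R\le4|R|/|E|$.
The other cells have total volume at most $|E|/4$.
Fix a smooth function $\chi:[0,1]^{d_W}\to[0,1]$ that vanishes near the boundary and equals one outside a set of volume at most $|E|/4$.
Let $\chi_R$ be its rescaled copy on $R$, and let $R^\circ=\{\chi_R=1\}$.
The sets $R^\circ$ of the light cells cover at least half of $E$, so
\begin{equation}\label{eq:mass}
\sum_{R\text{ light}}Q_\rho(R^\circ)\ge c .
\end{equation}

Put $k=(4N|R|/|E|)\vee3$.
Then $k\asymp N\eps^{\bar d}$ and $\log k\asymp\log N$, so $\psi(k)\asymp\eps$.
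Assign a sign vector $\theta^R$ to each light cell.
With the family of Lemma~\ref{lem:family}, define
\[
g_w^\ast=g_{\chi_R(w)V_{\theta^R}}\quad\text{on each light cell }R,
\qquad
g_w^\ast=g_0\quad\text{elsewhere}.
\]
Let $Q_{\obs}$ be the mixture of $Q_\rho$, with weight $\kappa$, and the point mass at the origin, with weight $1-\kappa$.
Assumption~\ref{ass:overlap} holds, and $g_w^\ast=g_0$ at the origin.

We check Assumption~\ref{ass:smooth}.
For small $c_\ast$, Lemma~\ref{lem:family}(i) gives $g_w^\ast\in\cH$.
The map $w\mapsto g_w^\ast$ is smooth, and
\[
\|\partial_{w_j}^i(g_w^\ast-g_0)\|_{L^1}\le Cc_\ast\eps^{1-i/\alpha_j}
\qquad(0\le i\le\lceil\alpha_j\rceil).
\]
On a segment of length $t$ in direction $j$, approximate $g_w^\ast$ either by $g_0$ or by its Taylor polynomial of degree $\lceil\alpha_j\rceil-1$.
The better of the two has $L^1$ error at most
\[
Cc_\ast\eps\min\{1,(t\eps^{-1/\alpha_j})^{\lceil\alpha_j\rceil}\}\le Cc_\ast t^{\alpha_j}.
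\]
For $\alpha_j\le1$ the approximant is constant, so the required $W_1$ bound follows.
For $\alpha_j>1$ we also have $\|\partial_{w_j}g_w^\ast\|_\infty\le Cc_\ast\eps^{1-1/\alpha_j}\sqrt{\log N}\le Cc_\ast$.
Thus Assumption~\ref{ass:smooth} holds for small $c_\ast$.

If one sign in a light cell $R$ changes, Lemma~\ref{lem:family}(ii) bounds the squared Hellinger distance between the sample laws by $\kappa nq_R\,Cc_\ast^2/k\le Cc_\ast^2$.
Fix $c_\ast$ so that this is at most $1/4$, and apply Lemma~\ref{lem:pair}.
On $R^\circ$ the conditional law is $\mu_{V_{\theta^R}}$.
By Lemma~\ref{lem:family}(iii) and \eqref{eq:mass}, every estimator has maximal risk at least
\[
\frac12\sum_{R\text{ light}}Q_\rho(R^\circ)\,\E W_1\bigl(\mu_{V_{\theta^R}},\mu_{V_{(\theta')^R}}\bigr)\ge c\,\psi(k)\ge c\,\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
The class satisfies Assumption~\ref{ass:smooth} with all $\alpha_j=s$ and $L\le C$.
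Theorem~\ref{thm:upper} gives the upper bounds.

For the lower bounds, repeat the preceding proof with $\eps=N^{-r}$.
If $d=2$, use only the level $l_0$ in Lemma~\ref{lem:family}; its proof then applies with $k^{-1/2}$ in place of $\psi(k)$.
In every dimension the perturbation now has a single level $l$, with $A\le Cc_\ast\eps$ and $2^l\le C\eps^{-1/s}$.
So every derivative of $g^\ast-g_0$ in $(w,u)$ of order $i\le\lceil s\rceil+1$ is bounded by $Cc_\ast\eps^{1-i/s}$.
By interpolation, its joint $s$-H\"older norm is at most $Cc_\ast$.
For small $c_\ast$, all the models therefore belong to the class of the corollary.
\end{proof}

\end{document}
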